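# Direct images of line bundles under Lagrangian fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi:M\to\mathbb P^n$ be a Lagrangian fibration of a hyperkähler manifold, and $L$ a relatively ample line bundle. We compute the vector bundle $\pi_*L$ when no wall of the Kähler cone crosses the plane spanned by $L$ and $\pi^*\mathcal O(1)$. It is a direct sum of line bundles, with explicit multiplicities, unless a twist of $L$ is isotropic; in that case bundles of differential forms also appear. Conversely, every wall in this plane destroys the decomposition for some line bundle. For $b_2\ge5$, the hypothesis holds on a dense set of deformations of any Lagrangian fibration. Nothing is assumed about the deformation type, the polarization type or the singular fibres.

**Contents**

1. Introduction
2. Walls and vanishing theorems
3. Bundles with intermediate cohomology in one twist
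4. Decomposition of the direct image
5. Walls obstruct the decomposition
6. Wall-free fibrations: existence and examples

## 1. Introduction

### 1.1. Bundles of theta functions: an introduction

Let $\pi:M\to\mathbb P^n$ be a Lagrangian fibration of a hyperkähler manifold, and $L$ a $\pi$-ample line bundle. The theta functions of $L$ on the fibres form a vector bundle $\pi_*L$ on $\mathbb P^n$. This paper addresses the problem of identifying this bundle.

Two related computations are known. Matsushita [Ma2] proved that $R^i\pi_*\mathcal O_M\cong\Omega^i_{\mathbb P^n}$. If $L$ is a principal polarization on the fibres, then $\pi_*L$ is a line bundle; Ríos Ortiz [RO] and Debarre, Huybrechts, Macrì and Voisin [DHMV, Theorem 3.1] used this to compute Riemann–Roch polynomials. For compactified Jacobians of curves of small genus on rational surfaces, direct images of theta bundles were computed by Yuan [Y]. We know of no general description of $\pi_*L$ in higher rank on hyperkähler manifolds.

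We show that the answer depends on the MBM classes of Amerik and Verbitsky [AV1]. In the absence of walls, $\pi_*L$ splits, apart from one explicit correction. The proof combines Verbitsky's vanishing theorem for line bundles [V] with Horrocks' criterion [Ho], and never examines a fibre. The converse rests on the invariance of Euler characteristics under flops.

The question arises in every deformation class with $b_2\ge5$. Indeed, the SYZ conjecture has recently been proved [EM], [O1]. The base of a fibration is $\mathbb P^n$ by [Hw] when it is smooth, and by the preprint [O2] in general. Our proofs do not use these results.

One motivation for studying $\pi_*L$ is the expectation that every Riemann–Roch polynomial has real roots in arithmetic progression, as in the known examples (see [J]). **We do not prove this.** Our theorem expresses $\pi_*L$ in terms of the Riemann–Roch polynomial, but does not determine that polynomial.

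### 1.2. Hyperkähler manifolds and Lagrangian fibrations

**Definition 1.1.** In this paper, a **hyperkähler manifold** is a simply connected compact Kähler manifold $M$ such that $H^{2,0}(M)$ is spanned by a symplectic form. We write $\dim M=2n$ and assume $n\ge2$.

We denote by $q$ the Beauville–Bogomolov–Fujiki form, and put $q(x)=q(x,x)$. Line bundles are identified with their Chern classes and written additively. There is a polynomial $P_M$ of degree $n$, depending only on the deformation class of $M$, such that $\chi(M,D)=P_M(q(D))$ for every line bundle $D$ [Hu]. It is called the **Riemann–Roch polynomial**.

**Definition 1.2.** A **Lagrangian fibration** is a surjective holomorphic map $\pi:M\to\mathbb P^n$ with connected Lagrangian fibres. We put $F=\pi^*\mathcal O(1)$, so that $q(F)=0$.

If $L$ is $\pi$-ample, then $M$ is projective and $q(L,F)>0$. The plane $\Pi=\mathbb RL+\mathbb RF$ therefore has signature $(1,1)$. Put
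$$
\Pi^+=\{xL+yF\mid x>0\},\qquad C=\{\alpha\in\Pi^+\mid q(\alpha)>0\}.
$$
The sector $C$ is the intersection of $\Pi$ with the positive cone. Every line bundle in $\Pi^+$ is $\pi$-ample.

**Definition 1.3.** The pair $(\pi,L)$ is **wall-free** if $C\cap z^\perp=\emptyset$ for every MBM class $z$ of type $(1,1)$.

MBM classes are recalled in Section 2.

### 1.3. Main results

Let $D\in\Pi^+$ be a line bundle, and $k=q(D,F)$. We have
$$
\pi_*(D+mF)=(\pi_*D)(m),\qquad q(D+mF)=q(D)+2mk. \tag{1.1}
$$
Hence it suffices to treat the case $0\le q(D)<2k$.

**Theorem 1.4.** Let $(\pi,L)$ be wall-free, $D\in\Pi^+$ a line bundle, and $k=q(D,F)$.

**(i)** If $0<q(D)<2k$, then
$$
\pi_*D\cong\bigoplus_{j=0}^n\mathcal O(-j)^{\oplus h_j},\qquad
h_j=\sum_{i=0}^j(-1)^i\binom{n+1}{i}P_M\big(q(D)+2(j-i)k\big).
$$

**(ii)** If $q(D)=0$, then
$$
\pi_*D\cong S\oplus\bigoplus_{i=1}^{n-1}H^i(M,D)\otimes\Omega^i_{\mathbb P^n},
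$$
where $S$ is a direct sum of line bundles.

**Proof:** See Section 4. ∎

The hypothesis is also necessary.

**Theorem 1.5.** Suppose that $L$ is $\pi$-ample and $(\pi,L)$ is not wall-free. Then there is a line bundle $D\in C$ with $H^i(\mathbb P^n,\pi_*D)\ne0$ for some $0<i<n$. Consequently, the conclusion of Theorem 1.4 holds for all line bundles in $\Pi^+$ if and only if $(\pi,L)$ is wall-free.

**Proof:** See Section 5. ∎

Wall-free pairs are abundant.

**Theorem 1.6.** Fix a deformation class of hyperkähler manifolds with $b_2\ge5$.

**(i)** Every Lagrangian fibration in this class has arbitrarily small projective deformations of Picard number two on which all relatively ample line bundles give wall-free pairs.

**(ii)** There is a constant $N$ with the following property. Suppose that $\operatorname{Pic}M=\mathbb ZL\oplus\mathbb ZF_0$, where $L$ is $\pi$-ample and $F$ is a positive multiple of $F_0$. Put $k_0=q(L,F_0)$. Then $(\pi,L)$ is wall-free unless $q(L)$ lies in one of at most $N$ residue classes modulo $2k_0$. These residue classes depend only on $k_0$ and the deformation class.

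**Proof:** See Subsection 6.1. ∎

For the known deformation types, Theorem 1.4 identifies $\pi_*D$ with a direct image under the $k$-th power map of $\mathbb P^n$; see Corollary 6.1.

## 2. Walls and vanishing theorems

This section collects the results used below.

### 2.1. MBM classes

**Definition 2.1** ([AV1]). A rational $(1,1)$-class $z$ with $q(z)<0$ is **MBM** if, for some monodromy operator $\gamma$, the hyperplane $\gamma(z)^\perp$ supports a face of the Kähler cone of a hyperkähler birational model of $M$.

**Theorem 2.2** ([AV1]). The MBM property is preserved by deformations along which the class stays of type $(1,1)$. The Kähler cone is one of the chambers into which the hyperplanes $z^\perp$, for $z$ an MBM class of type $(1,1)$, divide the positive cone.

The sector $C$ is connected and contains the ample classes $L+mF$ for $m\gg0$. This gives the following reformulation.

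**Corollary 2.3.** The pair $(\pi,L)$ is wall-free if and only if all classes in $C$ are Kähler. ∎

**Theorem 2.4** ([AV2]). For each deformation class with $b_2\ge5$, there is an integer $B>0$ such that every primitive integral MBM class $z$ satisfies $-B\le q(z)<0$.

### 2.2. Cohomology of line bundles

**Theorem 2.5** (Verbitsky [V]). Let $D$ be a line bundle on a hyperkähler manifold of dimension $2n$. If $q(D,\cdot)$ takes both positive and negative values on the Kähler cone, then $H^i(M,D)=0$ for all $i\ne n$.

**Claim 2.6.** Let $D$ be $\pi$-ample. Then $\pi_*D$ is locally free, its formation commutes with base change, and
$$
H^i(\mathbb P^n,(\pi_*D)(m))=H^i(M,D+mF)\qquad\text{for all } i,m.
$$

**Proof:** The map $\pi$ is equidimensional [Ma1], and is therefore flat, since its source and target are smooth. As $K_M$ is trivial, relative Kodaira vanishing gives $R^i\pi_*D=0$ for $i>0$. The assertions follow from the base change theorem and the Leray spectral sequence. ∎

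### 2.3. Birational contractions

We use three standard facts about a projective hyperkähler manifold $M$.

**(a)** The nef cone is locally rational polyhedral inside the big cone, and nef and big line bundles are semiample. These follow from the cone and base-point-free theorems [KM].

**(b)** A birational morphism $\varphi:M\to Y$ onto a normal projective variety is semismall [K, Lemma 2.11]. That is, the set of points whose fibre has dimension at least $e$ has codimension at least $2e$ in $Y$.

**(c)** Suppose that $\varphi$ is small, and let $D$ be a line bundle on $M$. There is a sequence of flops over $Y$ ending with $\varphi':M'\to Y$, such that the transform $D'$ of $D$ is $\varphi'$-nef [BCHM]. The variety $M'$ is a hyperkähler manifold [N]. It is deformation equivalent to $M$, and $q(D')=q(D)$ [Hu]. In particular,
$$
\chi(M,jD)=\chi(M',jD')\qquad\text{for all } j.
$$

## 3. Bundles with intermediate cohomology in one twist

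For a vector bundle $E$ on $\mathbb P^n$, put $H^i_*(E)=\bigoplus_mH^i(E(m))$. We call $E$ **split** if it is a direct sum of line bundles.

**Theorem 3.1** (Horrocks [Ho]). A vector bundle $E$ on $\mathbb P^n$ is split if and only if $H^i_*(E)=0$ for $0<i<n$.

The next statement is a special case of the structure theory of Buchsbaum bundles (see [C]). We include a direct proof.

**Proposition 3.2.** Let $E$ be a vector bundle on $\mathbb P^n$, $n\ge2$, such that $H^i(E(m))=0$ for $0<i<n$ and all $m\ne0$. Then
$$
E\cong S\oplus\bigoplus_{i=1}^{n-1}H^i(E)\otimes\Omega^i
$$
for some split bundle $S$.

**Proof. Step 1: a map realizing the intermediate cohomology.** Write $\mathbb P^n=\mathbb P(V)$, and let $T$ be its tangent bundle. For $0<i<n$ there is an exact Koszul complex
$$
0\to\mathcal O\to V\otimes\mathcal O(1)\to\dots\to\Lambda^iV\otimes\mathcal O(i)\to\Lambda^iT\to0.
$$
Its extension class $\eta_i$ generates $H^i(\Omega^i)$. After tensoring with $E$, the iterated connecting homomorphism is the map
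$$
\operatorname{Hom}(\Omega^i,E)=H^0(E\otimes\Lambda^iT)\longrightarrow H^i(E),\qquad u\mapsto u(\eta_i).
$$
It is surjective, because
$$
H^i(E(1))=H^{i-1}(E(2))=\dots=H^1(E(i))=0.
$$

Put $G=\bigoplus_{0<i<n}H^i(E)\otimes\Omega^i$. By Bott's formula, $\eta_i$ spans all the intermediate cohomology of all twists of $\Omega^i$. Lifting a basis of each $H^i(E)$ therefore gives a map $G\to E$ which is an isomorphism on $H^i_*$ for $0<i<n$.

**Step 2: the kernel is split.** Choose a split bundle $A$ and a map $A\to E$ which is surjective on $H^0_*$. We obtain an exact sequence of vector bundles
$$
0\to K\to G\oplus A\xrightarrow{\ v\ }E\to0. \tag{3.1}
$$
The map $v$ is surjective on $H^0_*$ and bijective on $H^i_*$ for $0<i<n$. Hence $H^i_*(K)=0$ for $0<i<n$, and $K$ is split by Theorem 3.1.

**Step 3: the extension is trivial.** By Serre duality, the map
$$
v^*:\operatorname{Ext}^1(E,K)\to\operatorname{Ext}^1(G\oplus A,K)
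$$
is dual to the map induced by $v$ on $H^{n-1}(\,\cdot\otimes K^\vee(-n-1))$. Since $K$ is split and $0<n-1<n$, it is an isomorphism. The class of (3.1) is killed by $v^*$, so it vanishes. Thus $E\oplus K\cong G\oplus A$.

For $0<i<n$, the bundles $\Omega^i$ are indecomposable of rank greater than one. The Krull–Schmidt theorem now gives $E\cong G\oplus S$, where $S$ is a split summand of $A$. ∎

## 4. Decomposition of the direct image

### 4.1. Proof of Theorem 1.4

**Proposition 4.1.** Let $(\pi,L)$ be wall-free and $D\in\Pi^+$ a line bundle. If $q(D)>0$, then $H^i(M,D)=0$ for $i\ne0$. If $q(D)<0$, then $H^i(M,D)=0$ for $i\ne n$.

**Proof:** If $q(D)>0$, then $D$ is ample by Corollary 2.3, and Kodaira vanishing applies.

Suppose that $q(D)<0$. Since $\Pi$ has signature $(1,1)$, the line $D^\perp\cap\Pi$ is positive, so it contains a class $\omega\in C$. By Corollary 2.3, $\omega$ is Kähler. The non-zero linear form $q(D,\cdot)$ thus vanishes at an interior point of the Kähler cone, and takes both signs on that cone. Theorem 2.5 applies. ∎

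**Proof of Theorem 1.4:** Put $E=\pi_*D$. By Claim 2.6, Proposition 4.1 and (1.1),
$$
H^i(E(m))=0\quad\text{for }0<i<n,\qquad\text{whenever }q(D)+2mk\ne0. \tag{4.1}
$$
If $q(D)=0$, Proposition 3.2 gives (ii).

Assume that $0<q(D)<2k$. Then (4.1) holds for every $m$, and Theorem 3.1 gives $E=\bigoplus_s\mathcal O(a_s)$. Proposition 4.1 also bounds the degrees:

- Since $q(D-F)<0$, we have $H^0(E(-1))=0$, so $a_s\le0$.
- Since $q(D)>0$, we have $H^n(E)=0$, so $a_s\ge-n$.

Let $h_j$ be the multiplicity of $\mathcal O(-j)$. For $m\ge0$, Proposition 4.1 gives $h^0(E(m))=P_M(q(D)+2mk)$. Therefore
$$
\sum_{m\ge0}P_M(q(D)+2mk)\,t^m=\frac{h_0+h_1t+\dots+h_nt^n}{(1-t)^{n+1}}. \tag{4.2}
$$
Multiplying by $(1-t)^{n+1}$ and comparing coefficients proves (i). ∎

**Remark 4.2.** In case (ii), suppose that $D=\pi'^*\mathcal O(r)$ for a second Lagrangian fibration $\pi'$ and some $r>0$. Matsushita's theorem [Ma2] and Bott's formula give
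$$
H^i(M,D)\cong H^0(\mathbb P^n,\Omega^i(r)).
$$
For $0<i<n$, this space is non-zero exactly when $r>i$. Hence $\pi_*D$ is split if and only if $r=1$.

### 4.2. Restriction to the fibres

The decomposition gives information on every scheme-theoretic fibre $M_b=\pi^{-1}(b)$, including the reducible and non-reduced ones.

**Corollary 4.3.** In the situation of Theorem 1.4 (i), let $m\ge0$. For every $b\in\mathbb P^n$, the restriction map
$$
H^0(M,D+mF)\to H^0(M_b,(D+mF)|_{M_b})
$$
has rank $\sum_{j\le\min(m,n)}h_j$. In particular, it is injective for $m=0$, so no divisor in $|D|$ contains a fibre.

**Proof:** By Claim 2.6, this is the evaluation map at $b$ for the bundle $\bigoplus_j\mathcal O(m-j)^{\oplus h_j}$. Its image is the fibre of the sum of the terms with $j\le m$. For $m=0$, the only sections come from $\mathcal O^{\oplus h_0}$, and evaluation is injective on them. ∎

## 5. Walls obstruct the decomposition

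The main point is that every birational contraction produces cohomology strictly below the middle degree. This holds even when all its non-trivial fibres have dimension $n$.

**Proposition 5.1.** Let $M$ be a projective hyperkähler manifold, $H$ an ample line bundle, and $\varphi:M\to Y$ a birational morphism onto a normal projective variety. Suppose that $\varphi$ is not an isomorphism. Then there are $j>0$ and $0<i<n$ such that $R^i\varphi_*(-jH)\ne0$.

**Proof. Step 1: the top direct image.** Suppose that the fibre over $y\in Y$ has dimension $e>0$. Let $Z$ be a reduced irreducible component of that fibre of dimension $e$. Near $y$, all fibres have dimension at most $e$, so $R^e\varphi_*$ is right exact there. Hence there is a surjection
$$
R^e\varphi_*(-jH)_y\longrightarrow H^e(Z,-jH).
$$
The target is dual to $H^0(Z,\omega_Z(jH))$, where $\omega_Z$ is the dualizing sheaf. It is therefore non-zero for $j\gg0$.

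This proves the proposition if some fibre has dimension strictly between $0$ and $n$.

**Step 2: fibres of dimension $n$.** Otherwise, by fact (b) of Subsection 2.3, there are finitely many positive-dimensional fibres, and each has dimension $n$. Since $n\ge2$, the map $\varphi$ is small. The sheaves $R^i\varphi_*(-jH)$ have finite length for $i>0$ and vanish for $i>n$. By Step 1, we may fix $j>0$ with $R^n\varphi_*(-jH)\ne0$.

Apply fact (c) to $-H$. We obtain a small morphism $\varphi':M'\to Y$ for which $-H'$ is relatively nef. Relative Kawamata–Viehweg vanishing gives
$$
R^i\varphi'_*(-jH')=0\qquad(i>0).
$$
Since $M$ and $M'$ are isomorphic in codimension one over $Y$, we also have $\varphi_*(-jH)=\varphi'_*(-jH')$. Consequently,
$$
0=\chi(M,-jH)-\chi(M',-jH')=\sum_{i=1}^n(-1)^i\operatorname{length}R^i\varphi_*(-jH).
$$
The term with $i=n$ is non-zero. Some term with $0<i<n$ must therefore be non-zero as well. ∎

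**Proof of Theorem 1.5:** By Corollary 2.3, the ample classes form a non-empty proper subsector of $C$. One of its boundary rays lies inside $C$. This ray is rational by fact (a), so it is spanned by a line bundle $A$ which is nef and big but not ample.

After replacing $A$ by a multiple, we have $A=\varphi^*A_Y$. Here $\varphi:M\to Y$ is a birational contraction which is not an isomorphism, and $A_Y$ is ample.

Choose an ample line bundle $H\in C$, and take $i,j$ from Proposition 5.1. Put $D=rA-jH$. For $r\gg0$, this class lies in $C$. Serre vanishing and the Leray spectral sequence give
$$
H^i(M,D)=H^0\big(Y,R^i\varphi_*(-jH)\otimes A_Y^{\otimes r}\big)\ne0.
$$
By Claim 2.6, $H^i(\mathbb P^n,\pi_*D)\ne0$.

The bundles described in Theorem 1.4 have intermediate cohomology only in a twist corresponding to an isotropic line bundle. Since $q(D)>0$, the bundle $\pi_*D$ does not have that description. Together with Theorem 1.4, this proves the equivalence. ∎

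## 6. Wall-free fibrations: existence and examples

### 6.1. Proof of Theorem 1.6

Let $B$ be the constant of Theorem 2.4. A hyperkähler manifold has no MBM classes of type $(1,1)$ if its Picard lattice represents no integer in $[-B,-1]$.

**Proof of (i). Step 1: the lattice.** Put $\Lambda=H^2(M,\mathbb Z)$, and let $F_0$ be the primitive vector on the ray of $F$. Choose an odd prime $\ell>B$, and denote reduction modulo $\ell$ by a bar.

The quadratic space $\bar F_0^\perp/\bar F_0$ over $\mathbb F_\ell$ has dimension at least $b_2-2\ge3$, so it contains a non-zero isotropic vector. Hence there is $L_0\in\Lambda$ such that $\bar L_0$ and $\bar F_0$ span a totally isotropic plane in $\Lambda/\ell\Lambda$.

Let $L\in L_0+\ell\Lambda$. The vectors $\bar L$ and $\bar F_0$ are independent, so $\mathbb ZL+\mathbb ZF_0$ has index prime to $\ell$ in its saturation $\Lambda_L$. It follows that $q(z)$ is divisible by $\ell$ for every $z\in\Lambda_L$. In particular, $\Lambda_L$ represents no integer in $[-B,-1]$.

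**Step 2: the deformation.** The rays through the points of $L_0+\ell\Lambda$ are dense among all rays in $\Lambda_{\mathbb R}$. Choose $L$ whose ray is very close to that of a Kähler class $\omega$ on $M$.

The period plane of $M$ is orthogonal to $F_0$ and $\omega$. Its orthogonal projection to $\langle F_0,L\rangle^\perp$ is a nearby positive plane. By the local Torelli theorem, this plane corresponds to a small deformation of $M$ on which $F_0$ and $L$ have type $(1,1)$. By openness of the Kähler condition in families, $L$ is ample on this deformation.

The periods orthogonal to $F_0$ and $L$ form a domain of dimension $b_2-4\ge1$. A very general such deformation therefore has Picard lattice $\Lambda_L$. The fibration over $\mathbb P^n$ extends to all small deformations on which $F$ stays of type $(1,1)$ [Ma3]. By Step 1, the resulting manifold has no MBM classes of type $(1,1)$. This proves (i). ∎

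**Proof of (ii):** Put $a=q(L)$, and suppose that $z=xL+yF_0$ is a primitive MBM class. Then
$$
-B\le q(z)=x(xa+2yk_0)\le-1.
$$
After changing the sign of $z$, we may assume that $1\le x\le B$. Then $xa\equiv-s\pmod{2k_0}$ for some $1\le s\le B$. For each pair $(x,s)$, this congruence has at most $x\le B$ solutions $a$ modulo $2k_0$. We may therefore take $N=B^3$. ∎

### 6.2. The known deformation types

For manifolds of $K3^{[n]}$ or OG10 type,
$$
P_M(x)=\binom{x/2+n+1}{n}.
$$
For manifolds of generalized Kummer or OG6 type,
$$
P_M(x)=(n+1)\binom{x/2+n}{n}.
$$
See [RO] and the references there. In all four cases, $q$ is even.

Let $\psi_k:\mathbb P^n\to\mathbb P^n$ be the map raising each homogeneous coordinate to the $k$-th power.

**Corollary 6.1.** Let $(\pi,L)$ be wall-free and $D\in\Pi^+$ a line bundle. Put $k=q(D,F)$ and $a=q(D)/2$.

**(i)** If $M$ is of $K3^{[n]}$ or OG10 type and $0<a<k-1$, then
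$$
\pi_*D\cong\psi_{k*}\mathcal O(a+1).
$$

**(ii)** If $M$ is of generalized Kummer or OG6 type and $0<a<k$, then
$$
\pi_*D\cong\big(\psi_{k*}\mathcal O(a)\big)^{\oplus(n+1)}.
$$

**Proof:** The polynomial ring is free over the subring generated by the $k$-th powers of the variables. The monomials with all exponents smaller than $k$ form a basis.

For $0\le c<k$, the bundle $\psi_{k*}\mathcal O(c)$ is therefore split. The multiplicity of $\mathcal O(-j)$ in it is the coefficient of $t^{c+jk}$ in
$$
(1+t+\dots+t^{k-1})^{n+1},
$$
and vanishes unless $0\le j\le n$. The Hilbert polynomial of this bundle is $m\mapsto\binom{c+mk+n}{n}$.

In each of (i) and (ii), the two sides are thus split bundles with degrees in $[-n,0]$ and the same Hilbert polynomial. As in (4.2), this polynomial determines the multiplicities. ∎
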